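# A short proof of Vodev's dispersive estimates for the wave equation with a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vodev's dispersive estimates for $e^{it\sqrt{-\Delta+V}}$, where $|V(x)|\le C\langle x\rangle^{-\delta}$ and $\delta>(n+1)/2$. We switch the potential on one dyadic shell at a time. Each shell changes the resolvent by a term that is smooth in the spectral parameter, so ordinary integration by parts gives the decay. The argument is the same in all dimensions $n\ge2$, and it also gives the endpoint $p=2(n-1)/(n-3)$.

## 1. Introduction

Let $V$ be a real measurable function on $\mathbb R^n$ with
$$|V(x)|\le C\langle x\rangle^{-\delta},\qquad \delta>\frac{n+1}2 .$$
Let $G_0=-\Delta$ and $G=-\Delta+V$. Fix $a>0$ and a real function $\chi_a\in C^\infty(\mathbb R)$, supported in $[a,\infty)$ and equal to $1$ on $[2a,\infty)$. Functions of $\sqrt G$ supported in $(0,\infty)$ are taken to vanish on the nonpositive spectrum of $G$. Put
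$$U_s(t)=e^{it\sqrt G}(\sqrt G)^{-s}\chi_a(\sqrt G),\qquad d=\frac{n-1}2,\qquad \alpha=1-\frac2p,\qquad \frac1p+\frac1{p'}=1 .$$

**Theorem.** *Let $n\ge2$, $2\le p<\infty$, $\epsilon>0$ and $s\ge\alpha(n+1)/2$. For all $t\ne0$,*
$$\|U_s(t)\|_{L^{p'}\to L^p}\le C|t|^{-\alpha d}\qquad\text{if also } s\ge \alpha n-1, \tag{A}$$
$$\|U_s(t)\langle x\rangle^{-\alpha(n/2+\epsilon)}\|_{L^2\to L^p}\le C|t|^{-\alpha d}. \tag{B}$$

For $n\ge4$ this contains all three estimates of Vodev's theorem [V, Theorem 1.1].

- The choice $s=\alpha(n+1)/2$ is allowed in (A) exactly when $p\le 2(n-1)/(n-3)$. This gives [V, (1.2)], together with the endpoint that is excluded there.
- The choice $s=\alpha(n-1)$ is allowed in (A) for all $2\le p<\infty$. This gives [V, (1.3)].
- Estimate (B) with $s=\alpha(n+1)/2$ is [V, (1.4)].

### Previous work

Beals and Strauss [BS] and Beals [B] proved dispersive estimates under much stronger assumptions on $V$. Cardoso, Cuevas and Vodev [CCV] proved (A) for $n=2,3$. For $n\ge4$ the result is due to Vodev [V], and Moulin [M] added the low frequencies.

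The proof in [V] first establishes weighted space-time estimates for the free group, an $L^p$ functional calculus, and Hölder estimates for derivatives of the perturbed resolvent. It then derives local decay for the perturbed group, using mollification and a commutator with dilations. It uses three Duhamel absorption arguments, each with a separate case for intermediate frequencies.

Cardoso and Vodev [CV] removed the loss of derivatives for $C^{(n-3)/2}$ potentials when $4\le n\le7$. Section 3 of that paper contains the most direct proof I know of Vodev's frequency-localized $L^1\to L^\infty$ bound. It covers large frequencies, using Born expansions and Hölder estimates in even dimensions. It quotes from [V] the regularity of the perturbed resolvent, the $L^2$ comparison with the free group, and the case of intermediate frequencies.

### What is new

The main contribution is the proof. Its key step is Lemma 2. For a potential supported in $|x|\le r$, the $T$-matrix is smooth in the frequency, and each derivative costs a factor $r$. Adding the shell $|x|\sim r$ of $V$ changes the $T$-matrix by $O(r^{-d-\eta})$ for some $\eta>0$. Integration by parts turns this into a contribution $O(r^{-\eta}|t|^{-d})$, which sums over dyadic $r$.

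The proof thus uses one fixed weight for the resolvent and only integer derivatives. It needs no local decay estimate for $G$, no Born series and no absorption argument. It does not distinguish even from odd dimensions, or intermediate from high frequencies. The pointwise heat kernel bound replaces the $L^p$ functional calculus. The endpoint $s=\alpha n-1$ in (A) is a by-product, which I have not found in the literature.

Several ideas are borrowed. The comparison with the free group at frequency $1/h$, with a gain of $h$ in $L^2$, is Vodev's. The use of Stone's formula follows [JK] and [CV], and Lemma 3 is an instance of Kato's smoothing argument [K2]. Factoring heat kernels out of a spectral multiplier is standard; see [H]. The telescoping is modelled on Bernstein's proof of his inverse theorem in approximation theory. No result of [V] or [CV] is used.

## 2. Notation and classical facts

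We write $(f,g)=\int fg$, without complex conjugation. An unmarked norm is the $L^2$ norm or the operator norm on $L^2$. For $r\ge1$, let $\mathbf 1_r$ be the indicator function of $\{|x|\le r\}$. By convention, $\mathbf 1_{1/2}=0$. Constants in $\lesssim$ never depend on $t,h,\lambda,r,\rho,x,y,f,g$.

Since $\delta>d+1$, we can fix $\sigma$ with
$$\tfrac12<\sigma<\tfrac12+\epsilon,\qquad \eta:=\delta-d-2\sigma>0 .$$
Set
$$w=\langle x\rangle^{-\sigma},\qquad q=V/w^2,\qquad\text{so that}\qquad |q|\lesssim\langle x\rangle^{-d-\eta}.$$
For $\operatorname{Im}z>0$, let $R_0(z)=(G_0-z^2)^{-1}$ and $K(z)=wR_0(z)w$. Besides Riesz–Thorin and Stein interpolation, we use the following facts.

**(F1) Limiting absorption** ([A, §4 and Appendix A], [K1]). The operator $K(z)$ extends norm-continuously to $z=\lambda>0$. For each $c>0$,
$$\lambda\|K(\lambda)\|+\|w\nabla R_0(\lambda)w\|\lesssim1\qquad(\lambda\ge c).$$
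If $b$ is real, bounded and tends to $0$ at infinity, then $1+bK(\lambda)$ is invertible on $L^2$ for every $\lambda>0$. This is the Agmon–Kato theorem that $-\Delta+w^2b$ has no positive eigenvalues or resonances.

**(F2) The free kernel.** The operator $R_0(\lambda)$ is convolution with
$$E(\lambda,x)=\frac i4\Big(\frac{\lambda}{2\pi|x|}\Big)^{\nu}H^{(1)}_\nu(\lambda|x|)=\lambda^{n-2}E(1,\lambda x),\qquad \nu=\frac{n-2}2 .$$
The Hankel asymptotics give $|E(1,x)|+|\nabla E(1,x)|\lesssim|x|^{1-n}+|x|^{-d}$.

**(F3) Free waves.** For $\varphi\in C_c^\infty((0,\infty))$ and $h>0$,
$$\|e^{it\sqrt{G_0}}\varphi(h\sqrt{G_0})\|_{p'\to p}\lesssim h^{-\alpha(n+1)/2}|t|^{-\alpha d},\qquad \int_{\mathbb R}\|we^{it\sqrt{G_0}}f\|^2dt\lesssim\|f\|^2 .$$
The first bound is the usual stationary phase estimate [GV]. For the second, we may assume that $\hat f$ is supported in one of the cones $\pm\xi_j\ge|\xi|/\sqrt n$. Replace the variable $\xi_j$ by $|\xi|$; the Jacobian is comparable to $1$. Apply Plancherel's theorem in $t$ and $(x_i)_{i\ne j}$, and integrate the result against $\langle x_j\rangle^{-2\sigma}dx_j$.

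**(F4) The heat kernel** (Feynman–Kac; see [S]). The kernel of $e^{-\tau G}$ is real and symmetric. It lies between $e^{-\tau\|V\|_\infty}$ and $e^{\tau\|V\|_\infty}$ times the kernel of $e^{-\tau G_0}$.

**(F5) The Littlewood–Paley inequality** ([G, Theorem 6.1.2]). If $\theta$ is a Schwartz function on $\mathbb R^n$ with $\theta(0)=0$, and $1<p'\le2$, then
$$\sum_{j\ge0}\|\theta(-i2^{-j}\nabla)f\|_{p'}^2\lesssim\|f\|_{p'}^2 .$$
This is the square function bound combined with Minkowski's inequality.

The only facts here that involve a potential are the qualitative invertibility in (F1) and the comparison (F4).

## 3. The cost of a derivative

Fix $0<c<c'$. For $0<h\le1$, put
$$I_h=[c/h,\,c'/h],\qquad \gamma_h(x)=h^{-n}e^{-|x|^2/(8h^2)} .$$

**Lemma 1.** *Let $k\ge0$ be an integer, $r\ge1$, and $K_r=\mathbf 1_rK\mathbf 1_r$. Then $K_r$ is smooth in $\lambda$, and*
$$\|\partial_\lambda^kK_r(\lambda)\|\lesssim r^k/\lambda\qquad(\lambda\ge c), \tag{1}$$
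$$\big(|\partial_\lambda^kE(\lambda,\cdot)|*\gamma_h\big)(x)\lesssim h^{1-d}(h+|x|)^{k-d}\qquad(\lambda\in I_h). \tag{2}$$

*Proof.* Bessel's equation and homogeneity give
$$\partial_\lambda^2E=\frac{n-3}{\lambda}\,\partial_\lambda E-|x|^2E,\qquad \partial_\lambda E=\frac{n-2}{\lambda}\,E+x\cdot\frac{\nabla E}{\lambda}.$$
By the first identity and induction, $\partial_\lambda^kE=P_kE+\tilde P_k\,\partial_\lambda E$. Here $P_k$ and $\tilde P_k$ are homogeneous polynomials in $(x,1/\lambda)$ of degrees $k$ and $k-1$, with $\tilde P_0=0$. By the second identity, $\partial_\lambda^kE$ is therefore a linear combination of terms
$$\lambda^{-j}x^\kappa F,\qquad j+|\kappa|=k,\qquad F\in\{E,\ \lambda^{-1}\partial_{x_1}E,\dots,\lambda^{-1}\partial_{x_n}E\}.$$

These terms are locally integrable in $x$, locally uniformly in $\lambda$, so $K_r$ is smooth in operator norm. By (F1), the kernel $w(x)F(\lambda,x-y)w(y)$ defines an operator of norm $\lesssim1/\lambda$. Expand $(x-y)^\kappa$ into monomials and use $|x|,|y|\le r$. This gives (1).

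For $\lambda\in I_1$, the same representation and (F2) give
$$|\partial_\lambda^kE(\lambda,x)|\lesssim \mathbf 1_1(x)|x|^{1-n}+\langle x\rangle^{k-d}.$$
The convolution of the right side with $\gamma_1$ is $O(\langle x\rangle^{k-d})$, which is (2) for $h=1$. The general case follows from $E(\lambda,x)=h^{2-n}E(h\lambda,x/h)$, since $2-n+d=1-d$. ∎

We now decompose the $T$-matrix $T(\lambda)=(1+qK(\lambda))^{-1}q$.

**Lemma 2.** *For $\lambda\ge c$ we can write $T(\lambda)=\sum_{r=1,2,4,\dots}D_r(\lambda)$, where $D_r=\mathbf 1_rD_r\mathbf 1_r$ is smooth in $\lambda$ and*
$$\|\partial_\lambda^kD_r(\lambda)\|\lesssim r^{k-d-\eta}\qquad(k=0,1,2,\dots). \tag{3}$$

*Proof.* Let $q_r=\mathbf 1_rq$. Then $q_r\to q$ in $L^\infty$, so the set $\{0,q,q_1,q_2,q_4,\dots\}$ is compact in $L^\infty$. Let $b,b'$ range over this set. By (F1), the set $\{K(\lambda):\lambda\ge c\}\cup\{0\}$ is compact in operator norm. Hence the operators $1+bK(\lambda)$ lie in a compact set of invertible operators, and their inverses are uniformly bounded. So are
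$$T[b]:=(1+bK)^{-1}b=b(1+Kb)^{-1}\qquad\text{and}\qquad(1+Kb)^{-1}=1-KT[b].$$

Put $D_r=T[q_r]-T[q_{r/2}]$, recalling that $q_{1/2}=0$. We have
$$T[b]-T[b']=(1+bK)^{-1}(b-b')(1+Kb')^{-1}.$$
Thus $\sum_rD_r=T$ and $\|D_r\|\lesssim\|q_r-q_{r/2}\|_\infty\lesssim r^{-d-\eta}$. This is (3) for $k=0$.

Let $X$ be either $T[q_r]$ or $T[q_{r/2}]$. The two formulas for $T[b]$ show that $X=\mathbf 1_rX\mathbf 1_r$. The resolvent identity then gives
$$X(\lambda)-X(\mu)=-X(\lambda)\big(K_r(\lambda)-K_r(\mu)\big)X(\mu).$$
So $X$ is smooth, and with primes denoting $\partial_\lambda$,
$$X'=-XK_r'X,\qquad D_r'=-D_rK_r'\,T[q_r]-T[q_{r/2}]\,K_r'D_r .$$
By (1), the Leibniz rule and induction on $k$, the first equation gives $\|\partial_\lambda^kX\|\lesssim r^k$. The second then gives (3). ∎

## 4. Estimates at one frequency

Fix $\varphi\in C_c^\infty((c,c'))$ and let
$$\Phi=e^{it\sqrt G}\varphi(h\sqrt G)-e^{it\sqrt{G_0}}\varphi(h\sqrt{G_0}).$$
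To bound operator norms it suffices to consider real functions, so $f$ and $g$ are real in this section. For $f\in wL^2$, put
$$u_f(\lambda)=wR_0(\lambda)f=K(\lambda)(f/w).$$
The resolvent identity reads $(G-z^2)^{-1}-R_0=-R_0wTwR_0$, and $R_0$ has a symmetric kernel. Both $G$ and $G_0$ commute with complex conjugation. Stone's formula therefore gives, for $f,g\in wL^2$,
$$(\Phi f,g)=-\frac2\pi\int_{I_h}e^{it\lambda}\,\lambda\varphi(h\lambda)\,\operatorname{Im}\big(T(\lambda)u_f(\lambda),u_g(\lambda)\big)\,d\lambda . \tag{4}$$

**Lemma 3.** $\|\Phi\|_{2\to2}\lesssim h$.

*Proof.* For $\operatorname{Im}z>0$,
$$z\,wR_0(z)f=i\int_0^\infty e^{iz\tau}\,w\cos(\tau\sqrt{G_0})f\,d\tau .$$
Plancherel's theorem, (F3) and Fatou's lemma give $\int_0^\infty\lambda^2\|u_f\|^2d\lambda\lesssim\|f\|^2$. On $I_h$ we have $\|T\|\lesssim1$ and $\lambda\lesssim h\lambda^2$. By (4) and Cauchy–Schwarz, $|(\Phi f,g)|\lesssim h\|f\|\,\|g\|$. Since $wL^2$ is dense in $L^2$, this proves the lemma. ∎

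With $h$ fixed, call $f\in wL^2$ a *source of size $M$* if there is $\rho\ge0$ such that, for every $r\ge1$, the function $\mathbf 1_ru_f$ is smooth in $\lambda$ and
$$\|\partial_\lambda^k\,\mathbf 1_ru_f(\lambda)\|\le M\Big(\frac r{r+\rho}\Big)^d(r+\rho)^k\qquad(\lambda\in I_h,\ 0\le k\le n). \tag{5}$$
One should think of $\rho$ as the distance of the source from the origin.

**Lemma 4.** *If $f$ and $g$ are sources of sizes $M$ and $M'$, then*
$$|(\Phi f,g)|\lesssim MM'h^{-2}|t|^{-d}.$$

*Proof.* Insert $T=\sum D_r$ into (4). The amplitude of the term with index $r$ is
$$H_r(\lambda)=\lambda\varphi(h\lambda)\operatorname{Im}(D_r\mathbf 1_ru_f,\mathbf 1_ru_g).$$
Let $\rho,\rho'$ be the distances in (5) for $f$ and $g$, and put $L=r+\max(\rho,\rho')$. By (3) and (5), a derivative of any factor costs at most $CL$. One of the factors $(r/(r+\rho))^d$ and $(r/(r+\rho'))^d$ equals $(r/L)^d$, and the other is at most $1$. Hence
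$$|\partial_\lambda^kH_r|\lesssim h^{-1}MM'\,r^{-d-\eta}(r/L)^dL^k=h^{-1}MM'\,r^{-\eta}L^{k-d}\qquad(0\le k\le n).$$
The function $H_r$ is supported in $I_h$, which has length $O(1/h)$. Integrating by parts either $0$ or $n$ times gives
$$\Big|\int e^{it\lambda}H_r\,d\lambda\Big|\lesssim h^{-2}MM'\,r^{-\eta}L^{-d}\min\{1,(L/|t|)^n\}\le h^{-2}MM'\,r^{-\eta}|t|^{-d}.$$
Now sum over $r=1,2,4,\dots$ ∎

We need two kinds of sources.

**Lemma 5.**

(a) *If $|f|\le\gamma_h(\cdot-y)$ for some $y\in\mathbb R^n$, then $f$ is a source of size $Ch^{1-d}$.*

(b) *If $f\in L^2$ is supported in $|x|\le\rho$, where $\rho\ge1$, then $f$ is a source of size $Ch\rho^{d+\sigma}\|f\|$.*

*Proof.* (a) Take $\rho=|y|$. By (2), for $|x|\le r$ and every $k$,
$$|\partial_\lambda^ku_f(\lambda)(x)|\lesssim h^{1-d}(r+\rho)^k\,w(x)\,|x-y|^{-d}.$$
So it suffices to show that
$$\int_{|x|\le r}w(x)^2|x-y|^{1-n}dx\lesssim\Big(\frac r{r+\rho}\Big)^{n-1}.$$
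If $\rho\ge2r$, this follows from $|x-y|\ge(r+\rho)/3$ and $w(x)^2\le|x|^{-1}$. If $\rho<2r$, we need only a uniform bound. The integrand is at most $\omega(x)+\omega(x-y)$, where $\omega(x)=w(x)^2|x|^{1-n}$, and $\omega$ is integrable because $2\sigma>1$.

(b) Here $\mathbf 1_ru_f=\mathbf 1_rK_{r+\rho}(f/w)$. By (1), its $k$-th derivative has norm $\lesssim h(r+\rho)^k\rho^\sigma\|f\|$. Since $1\le 2\rho r/(r+\rho)$, this gives (5). ∎

To pass from Gaussian sources to $L^1$ data, we use
$$Q_h=e^{-h^2G}-e^{-2h^2G},\qquad Q_h^0=e^{-h^2G_0}-e^{-2h^2G_0}.$$
By (F4), their kernels satisfy
$$|Q_h(x,y)|\lesssim\gamma_h(x-y),\qquad |Q_h(x,y)-Q_h^0(x,y)|\lesssim h^2\gamma_h(x-y). \tag{6}$$
In particular, $Q_h$ is bounded, uniformly in $0<h\le1$, on every Lebesgue space and on every weighted space $\langle x\rangle^{-\ell}L^2$. Write $m=n/2+\epsilon$.

**Proposition 6.** *The operator $B_h=Q_h\Phi Q_h$ satisfies*
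$$\|B_h\|_{p'\to p}\lesssim h^{1-\alpha n}|t|^{-\alpha d},\qquad \|B_h\langle x\rangle^{-\alpha m}\|_{2\to p}\lesssim h^{1-\alpha(n+1)/2}|t|^{-\alpha d}. \tag{7}$$

*Proof.* For $p=2$, both bounds follow from Lemma 3. It remains to prove them for $p=\infty$. The general case then follows from Riesz–Thorin interpolation for $B_h$ and Stein interpolation for $B_h\langle x\rangle^{-zm}$, $0\le\operatorname{Re}z\le1$.

The kernel of $B_h$ is $\big(\Phi Q_h(\cdot,y),Q_h(\cdot,x)\big)$. By (6) and Lemmas 4 and 5(a), its modulus is
$$\lesssim h^{1-d}\,h^{1-d}\,h^{-2}|t|^{-d}=h^{1-n}|t|^{-d}.$$
This is the first bound.

For the second, let $\|\langle x\rangle^mf\|\le1$ and write $f=\sum_{\rho=1,2,4,\dots}(\mathbf 1_\rho-\mathbf 1_{\rho/2})f$. By Lemma 5(b), the pieces are sources of sizes $Ch\rho^{d+\sigma-m}$. These sizes sum to $O(h)$, because $d+\sigma-m=\sigma-\frac12-\epsilon<0$. By Lemmas 4 and 5(a),
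$$|Q_h\Phi f(x)|=|(\Phi f,Q_h(\cdot,x))|\lesssim h\,h^{1-d}\,h^{-2}|t|^{-d}=h^{1-(n+1)/2}|t|^{-d}.$$
Since $Q_h$ is uniformly bounded on $\langle x\rangle^{-m}L^2$, the second bound follows. ∎

## 5. Proof of the theorem

From now on $h$ runs over $1,\frac12,\frac14,\dots$ Apply (F5) with $\theta(\xi)=e^{-|\xi|^2}-e^{-2|\xi|^2}$, and use the second bound in (6). This gives
$$\sum_h\|Q_hf\|_{p'}^2\lesssim\sum_h\|Q_h^0f\|_{p'}^2+\sum_hh^4\|f\|_{p'}^2\lesssim\|f\|_{p'}^2 .$$
For any operators $Y_h$ we have $(Q_hY_hQ_hf,g)=(Y_hQ_hf,Q_hg)$. By Cauchy–Schwarz in $h$, every finite sum therefore satisfies
$$\Big\|\sum_hQ_hY_hQ_h\Big\|_{p'\to p}\lesssim\sup_h\|Y_h\|_{p'\to p}. \tag{8}$$

Let $\psi(\mu)=\chi_a(2\mu)-\chi_a(\mu)$. This function is supported in $[a/2,2a]$, and $\sum_h\psi(h\lambda)=1$ for $\lambda\ge a$. Define
$$\varphi_h(\mu)=\mu^{-s}\,\psi(\mu)\,\chi_a(\mu/h)\,\big(e^{-\mu^2}-e^{-2\mu^2}\big)^{-4}\in C_c^\infty((0,\infty)).$$
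The function $\varphi_h$ is the same for all $h\le1/4$. So (F3) and (7) apply to $\varphi=\varphi_h$ with uniform constants. By the spectral theorem,
$$U_s(t)=\sum_hh^s\,Q_h^2\,e^{it\sqrt G}\varphi_h(h\sqrt G)\,Q_h^2=\sum_hh^s\,Q_h(A_h+B_h)Q_h ,$$
where $A_h=Q_he^{it\sqrt{G_0}}\varphi_h(h\sqrt{G_0})Q_h$, and $B_h$ is as in Proposition 6 with $\varphi=\varphi_h$. The series converges strongly on $L^2$, so it suffices to bound its partial sums uniformly.

**Proof of (A).** Since $s\ge\alpha(n+1)/2$, (F3) gives
$$h^s\|A_h\|_{p'\to p}\lesssim|t|^{-\alpha d}. \tag{9}$$
If also $s\ge\alpha n-1$, then (7) gives the same bound for $h^sB_h$. Now (8) proves (A).

**Proof of (B).** By Hölder's inequality, multiplication by $\langle x\rangle^{-\alpha m}$ maps $L^2$ to $L^{p'}$, because $1/p'=1/2+\alpha/2$ and $2m>n$. So (8) and (9) give the required bound for the sum of the terms containing $A_h$. By (6) and (7), the remaining terms are absolutely summable:
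$$\sum_hh^s\big\|Q_hB_hQ_h\langle x\rangle^{-\alpha m}\big\|_{2\to p}\lesssim\sum_hh^{s+1-\alpha(n+1)/2}\,|t|^{-\alpha d}\lesssim|t|^{-\alpha d}.$$
This proves (B) and completes the proof of the theorem. ∎
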